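\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\resultbox}[1]{\begin{center}\fbox{\parbox{0.9\textwidth}{\centering #1}}\end{center}}

\title{Charge splitting and quasi-polynomial algorithms for planar Coulomb gases and Laughlin states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

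\begin{abstract}
We give algorithms for sampling the two-dimensional Coulomb gas, and for approximating its partition function, in an arbitrary external field and at every inverse temperature $\beta\le 8$. On $n$ sites whose distances have polynomially bounded ratios, the running time is $n^{O(\log n)}$, and the sampler depends polylogarithmically on the inverse accuracy. Earlier methods reach $\beta\le2$ through log-concave polynomials, and $\beta\le4$ through the recent approximation scheme for matroid intersection. The new range contains the Laughlin states at fillings $1/3$ and $1/4$, both on lattices and in the continuum. We split each particle into two half charges, whose joint law has a stable generating polynomial, and bind the halves together by alternating analytic extrapolation with rejection sampling.
\end{abstract}

\section{Introduction}

The planar Coulomb gas, or one-component plasma, is a basic model in statistical physics, random matrix theory, and approximation theory. It is also the position law of Laughlin's wavefunction for the fractional quantum Hall effect~\cite{Lau83}. Physicists have sampled it by Monte Carlo for four decades~\cite{MH86}, and faster heuristics continue to be developed~\cite{CF19,Wang26}. Guarantees have lagged behind, because the interaction is singular, non-convex, and grows with distance.

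Concretely, let $\Lambda\subset\C$ be a set of $n$ sites with weights $\lambda_z>0$. The gas of $N$ particles at inverse temperature $\beta$ is the distribution
\begin{equation}\label{eq:gas}
 \pi(S)=\frac1Z\,\Delta(S)^\beta\prod_{z\in S}\lambda_z\,,\qquad
 \Delta(S):=\prod_{\{z,w\}\subset S}|z-w|\,,\qquad S\subset\Lambda\,,\ |S|=N\,.
\end{equation}
The weights encode the confining potential together with any impurities, quasi-holes, or periodic background. The Laughlin state at filling $1/m$ corresponds to $\beta=2m$, so the principal electronic state has $\beta=6$. We ask for which $\beta$ one can sample $\pi$ and estimate $Z$ with no assumption on the weights. We begin with what is known.

\subsection{Background}

\paragraph{One determinant: $\beta\le2$.}
Since $\Delta(S)$ is the modulus of a Vandermonde determinant, the case $\beta=2$ is a determinantal process and can be sampled exactly~\cite{HKPV06}. Anari, Liu, Oveis Gharan, and Vinzant~\cite{ALOV19} showed that raising determinantal weights to a power in $[0,1]$ leaves their generating polynomial log-concave. This gives polynomial-time algorithms for all $\beta\le2$.

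\paragraph{Two determinants: $\beta\le4$.}
Approximate counting for matroid intersection was resolved very recently~\cite{OAI26,CL26}. In particular, Chen and Liu~\cite{CL26} give an FPRAS for $\sum_S\mu(S)\,\nu(\Lambda\setminus S)$ whenever $\mu$ and $\nu$ have log-concave generating polynomials. Writing $\Delta^\beta=\Delta^{\beta/2}\cdot\Delta^{\beta/2}$, their theorem covers~\eqref{eq:gas} for $\beta\le4$.

\paragraph{The barrier at three.}
At $\beta=6$ the same reasoning needs three factors. The normalizing constant of a product of three general determinantal processes is NP-hard to approximate~\cite{OM20}, as is that of a large fixed power of a single one~\cite{Ohs22}. We know of no polynomial or quasi-polynomial algorithm for~\eqref{eq:gas} at any $\beta>4$.

\subsection{Contributions}

We pass this barrier by using the geometry of the plane.

\resultbox{\textbf{Result 1:} Let $\beta\le8$, and suppose that the distances between sites lie in $[1,D]$. For arbitrary weights, $\pi$ can be sampled to total variation error $\delta$ in time $(nD)^{O(\log(nD))}\poly(\ell,\log(1/\delta))$, where $\ell$ is the input length. The constant $Z$ can be estimated to relative error $\delta$ in time $(nD)^{O(\log(nD))}\poly(\ell,1/\delta)$.}

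This includes the lattice Laughlin states of~\cite{NCS12} and their analogues up to $m=4$. It also shows that approximating $Z$ on a grid with $\beta\le8$ is not NP-hard, unless NP has randomized quasi-polynomial algorithms. A discretization argument then gives the continuum statement.

\resultbox{\textbf{Result 2:} Let $\beta\le8$. The gas of $N$ particles in the unit square, in any $L$-Lipschitz potential, can be sampled to total variation error $\delta$ in time $\exp(O(\log^2(NL/\delta)))$. The Laughlin states at fillings $1/3$ and $1/4$ in the plane can be sampled in time $\exp(O(\log^2(N/\delta)))$.}

The main observation is that one should factor the \emph{particle} instead of the weight. Replace each point of $S$ by two nearby points. Every distance then appears four times, so the gas at $\beta$ is essentially the gas at $b=\beta/4$, conditioned on its particles forming pairs. For $b\le2$, the gas of half charges has a stable generating polynomial. For $b=2$ this is classical. We reach $b<2$ by immersing the $b=2$ gas in a dielectric built from its own particles.

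It remains to impose the pairing. We do so softly, by rewarding each intact pair with a factor $1+u$. A polynomially large $u$ suffices, and stability makes all conditional marginals bounded analytic functions in the half-plane $\Re u>0$. Samples at $u$ therefore determine the marginals at $16u/15$ to inverse-polynomial accuracy. These marginals define a sequential proposal, and a rejection step on its whole path removes their errors. Because errors do not accumulate from one level to the next, $O(\log(nD))$ levels with polynomial overhead each are enough.

Two questions remain open. Our running time is quasi-polynomial, and we do not know whether it can be made polynomial for $4<\beta\le8$. We also prove no hardness for $\beta>8$. The value $8$ is the exact limit of the stability statement that we use (Remark~\ref{rem:sharp}). It is also the point at which the half-filled gas on a ring is predicted to crystallize~\cite{SFMP09,SMP11}, so it may be the true computational threshold.

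\subsection{Related work}

\paragraph{Dynamics of Coulomb gases.}
Langevin dynamics for the planar gas is analyzed in~\cite{BCF18}, and spectral gaps in the mean-field regime in~\cite{BM26}. A fluid phase is established in~\cite{BL26} by an argument that uses $\beta\le2$. Our algorithm needs no mixing estimate at the target temperature.

\paragraph{Zero-freeness.}
Our contraction of pairs of variables is in the tradition of Asano~\cite{Asa70} and Heilmann--Lieb~\cite{HL72}; see~\cite{Wag09,WBGL26} for more recent uses. Barvinok's method~\cite{Bar16,PR17} turns zero-freeness into algorithms by truncating a Taylor series. Applied directly here, it would need polynomially many terms and hence exponential time. Extrapolation of analytic functions from noisy values is studied in~\cite{DT19}.

\paragraph{Relaxation and correction.}
Relaxing a perfect pairing by allowing defects goes back to~\cite{JS89}, and correcting approximate marginals by rejection to~\cite{JVV86}. The constraint relaxed in~\cite{CL26} joins two independent measures. Ours joins two coordinates of the same measure, as in matroid parity.

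\paragraph{Pairs and dielectrics.}
Tightly bound pairs of charges appear in Halperin's quantum Hall wavefunctions~\cite{Hal83}. Our dielectric is the coated-disc assemblage of Hashin and Shtrikman~\cite{HS62}.

\subsection{AI usage}

This manuscript, including its proofs, was produced by an AI system.

\section{Preliminaries}

\paragraph{Notation.}
We write $\HH:=\{\Re z>0\}$ and $x^S:=\prod_{z\in S}x_z$. The exponent $\beta\in(0,8]$ is a fixed rational number, and accuracy parameters lie in $(0,1/2)$. Weights and acceptance probabilities are computed to polynomially many bits. The resulting relative errors can be made exponentially small, and we suppress them.

\paragraph{Stable polynomials.}
A polynomial is \emph{stable} if it does not vanish when all of its variables lie in $\HH$. A weight $f$ on subsets is stable if $\sum_Sf(S)\,x^S$ is. For a non-negative weight on sets of one size, this is the strongly Rayleigh property~\cite{BBL09}. The basic example is
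\begin{equation}\label{eq:det}
 \sum_{S\subset X,\ |S|=k}\Delta(S)^2\,x^S=\det\Bigl(\sum_{z\in X}x_z\,v_zv_z^*\Bigr)\,,\qquad v_z:=(1,z,\dots,z^{k-1})^{\mathsf T}\,,
\end{equation}
for finite $X\subset\C$ and $k\le|X|$. It is stable because the matrix has positive definite Hermitian part. We use the following standard facts; see~\cite{COSW04,Wag11}.

\begin{lemma}[Closure]\label{lem:closure}
Each of the following operations produces a stable polynomial or the zero polynomial from stable ones: scaling a variable by a positive number; identifying variables; fixing a variable in $\HH$; extracting the coefficient of a power of a variable; taking a limit with bounded degree.
\end{lemma}

\begin{lemma}[Grace--Walsh--Szeg\H{o}]\label{lem:gws}
If $a_0+2a_1x+a_2x^2$ has no zero in $\HH$, then $a_0+a_1(x+y)+a_2xy$ has no zero in $\HH^2$.
\end{lemma}

\begin{theorem}[\cite{AOR16}]\label{thm:aor}
Let $\mu$ be a strongly Rayleigh distribution on the $k$-subsets of an $n$-set. Started from $S_0$, the lazy Metropolis chain that exchanges one element is within $\delta$ of $\mu$ in total variation after $O(kn\log(1/(\delta\mu(S_0))))$ steps.
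\end{theorem}

\paragraph{The circular ensemble.}
Let $(\varphi_1,\dots,\varphi_M)$ have density proportional to $\prod_{l<l'}|e^{i\varphi_l}-e^{i\varphi_{l'}}|^2$. Let $\xi$ be the sequence of the real and imaginary parts of $m^{-1/2}\sum_le^{im\varphi_l}$, for $m\ge1$.

\begin{theorem}[{\cite{DS94}; \cite[Chapter 6]{Sim05}}]\label{thm:cue}
As $M\to\infty$, any finitely many coordinates of $\xi$ converge in law to independent $\mathsf N(0,1/2)$ variables. For every $M$ and every finitely supported real sequence $y$, we have $\E e^{y\cdot\xi}\le e^{|y|^2/4}$.
\end{theorem}

The inequality says that the Toeplitz determinants in the strong Szeg\H{o} theorem increase to their limit.

\section{Sampling with soft pair constraints}\label{sec:pairs}

This section uses only stability. Let $n\ge2$, and let $\Omega$ be the set of strings $s=(s_1,\dots,s_n)$, with $s_j\in\{0,1\}^2$, that contain exactly $k$ ones. Pair $j$ is \emph{intact} if $s_j\in\{00,11\}$, and \emph{split} otherwise. Let $f:\Omega\to(0,\infty)$ be stable as a weight on subsets of the $2n$ coordinates. We assume that $|\log f|\le\ell$ and that $f$ can be evaluated in polynomial time. For $u\in\C^n$, set
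\[
 w_u(s):=f(s)\prod_{j\text{ intact}}(1+u_j)\,.
\]
A \emph{prefix} $\sigma$ is an initial segment $(s_1,\dots,s_{j-1})$ of an element of $\Omega$. Let $Z_{u,\sigma}$ be the sum of $w_u$ over the extensions of $\sigma$, with $Z_{u,\sigma}=0$ for a string that has none. For $u\ge0$, let $\pi_{u,\sigma}$ be the corresponding distribution. We omit $\sigma$ when it is empty.

\subsection{Proposal}

Fix $U\ge1$, and put
\[
 U_i:=\min\{U,\,(16/15)^i/n\}\,,\qquad \eta:=\frac1{40n}\,.
\]
A \emph{level-$i$ sampler} takes any $u\in[0,U_i]^n$, any prefix $\sigma$, and any $\delta$, and returns a sample within total variation $\delta$ of $\pi_{u,\sigma}$.

Level $0$ is easy. The distribution $\pi_{0,\sigma}$ is strongly Rayleigh by Lemma~\ref{lem:closure}, so Theorem~\ref{thm:aor} samples it. Since $1\le w_u/f\le e$ at this level, rejection sampling converts it to $\pi_{u,\sigma}$. The cost is $\poly(n,\ell,\log(1/\delta))$.

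At level $i\ge1$, write $p(a\mid\tau):=Z_{u,\tau a}/Z_{u,\tau}$ for the law of the next pair after a prefix $\tau$. A \emph{trial} starts from $\tau=\sigma$ and repeats the following until $\tau$ is complete. It computes a fresh estimate $\widehat p(\cdot\mid\tau)$ using the level-$(i-1)$ sampler, as in Proposition~\ref{prop:estimate} below. It then appends a symbol $a$, among those for which $\tau a$ is a prefix, with probability
\[
 q(a\mid\tau)\propto\widehat p(a\mid\tau)+\eta\,.
\]
The trial returns the final string $s$ and the product $q(s)$ of the probabilities used. The level-$i$ sampler is then:
\begin{enumerate}
 \item Run $O(\log(1/\delta))$ trials, and let $B$ be $9/4$ times the median of the values $w_u(s)/q(s)$.
 \item Run $O(\log(1/\delta))$ further trials, accepting each with probability $\min\{1,\,w_u(s)/(Bq(s))\}$. Output the first accepted string, or any extension of $\sigma$ if there is none.
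\end{enumerate}

\subsection{Analysis}

Stability enters through the following bound, which is uniform in the dimension and in $f$.

\begin{lemma}[Bounded analytic marginals]\label{lem:analytic}
Let $\sigma$ be a prefix of length $j-1<n$, and let $u\in[0,\infty)^n$ have $u_j=0$. For each $a\in\{0,1\}^2$, the function $g_a(t):=Z_{tu,\sigma a}/Z_{tu,\sigma}$ is analytic on $\HH$ and satisfies $|g_a|\le1$ there.
\end{lemma}

\begin{proposition}[Extrapolation]\label{prop:estimate}
There is $\delta_0=(nU)^{-O(1)}$ with the following property. Given $u\in[0,U_i]^n$, an incomplete prefix $\tau$, and $\zeta\in(0,1/2)$, one can compute a probability vector $\widehat p(\cdot\mid\tau)$ which, with probability at least $1-\zeta$, is within $\eta$ of $p(\cdot\mid\tau)$ in every coordinate. This takes $(nU)^{O(1)}\log(1/\zeta)$ calls to a level-$(i-1)$ sampler at accuracy $\delta_0$.
\end{proposition}

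The accuracy $\delta_0$ requested from the previous level does not depend on $\zeta$ or on $i$. This is what allows the recursion to close.

\begin{theorem}[Soft pair constraints]\label{thm:pairs}
Let $u\in[0,U]^n$ and $\mathsf T:=(nU)^{O(\log(nU))}$.
\begin{enumerate}
 \item[(i)] One can sample $\pi_u$ to total variation error $\delta$ in time $\mathsf T\poly(\ell,\log(1/\delta))$.
 \item[(ii)] One can estimate $Z_u$ to relative error $\delta$, with probability at least $9/10$, in time $\mathsf T\poly(\ell,1/\delta)$.
\end{enumerate}
\end{theorem}

The proofs are in Appendix~\ref{app:pairs}.

\section{The gas on a finite set of sites}\label{sec:lattice}

The input consists of $n\ge2$ points $\Lambda\subset\C$ with rational coordinates and pairwise distances in $[1,D]$, positive rational weights, and $N\le n$. Its length is $\ell$. Sites of weight zero can simply be deleted.

\subsection{Proposal}

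Put
\[
 b:=\beta/4\,,\qquad\theta:=\frac1{10n}\,,\qquad U:=100\,n^2D\,.
\]
Replace each site $z$ by the pair of sites $\{z,z+\theta\}$, and set $\lambda_{z+\theta}:=\lambda_z$. For a set $T$ of $2N$ of these $2n$ sites, define
\begin{equation}\label{eq:half}
 f(T):=\Delta(T)^b\prod_{t\in T}\sqrt{\lambda_t}\,.
\end{equation}
This has the form considered in Section~\ref{sec:pairs}, with $k=2N$. The proposal is $\pi_u$ with $u=(U,\dots,U)$.

The sets with no split pair are those of the form $T_S:=S\cup(S+\theta)$ with $S\subset\Lambda$ and $|S|=N$. For these,
\begin{equation}\label{eq:four}
 f(T_S)=\theta^{bN}\,R(S)\,\Delta(S)^\beta\prod_{z\in S}\lambda_z\,,\qquad
 R(S):=\prod_{\{z,w\}\subset S}\Bigl|1-\frac{\theta^2}{(z-w)^2}\Bigr|^b\,.
\end{equation}
Since $b\le2$, we have $|\log R(S)|\le2n^2\theta^2$, and so $R(S)\in[1/2,2]$. We reject any proposal with a split pair, and accept $T_S$ with probability $1/(2R(S))$. By~\eqref{eq:four}, an accepted $S$ has law exactly $\pi$.

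\subsection{Analysis}

We need to know that Theorem~\ref{thm:pairs} applies, and that acceptance is likely.

\begin{proposition}[Stability of the half charges]\label{prop:stable}
For every finite $X\subset\C$, every $k\le|X|$, and every $b\in(0,2]$, the weight $S\mapsto\Delta(S)^b$ on the $k$-subsets of $X$ is stable.
\end{proposition}

\begin{lemma}[Split pairs are rare]\label{lem:rare}
Under $\pi_u$, with probability at least $1/2$ no pair is split.
\end{lemma}

Both are proved in Appendix~\ref{app:lattice}. They give our main theorem.

\begin{theorem}[Coulomb gas in an arbitrary field]\label{thm:main}
Let $0<\beta\le8$ and $\mathsf T:=(nD)^{O(\log(nD))}$.
\begin{enumerate}
 \item[(i)] One can sample~\eqref{eq:gas} to total variation error $\delta$ in time $\mathsf T\poly(\ell,\log(1/\delta))$.
 \item[(ii)] One can estimate $Z$ to relative error $\delta$, with probability at least $3/4$, in time $\mathsf T\poly(\ell,1/\delta)$.
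\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:stable} and Lemma~\ref{lem:closure}, the weight~\eqref{eq:half} is stable, and $|\log f|\le\poly(\ell)$. By~\eqref{eq:four}, a draw from $\pi_u$ is accepted with probability
\[
 \alpha=\frac{(1+U)^n\,\theta^{bN}Z}{2Z_u}\,,
\]
and $\alpha\ge1/8$ by Lemma~\ref{lem:rare}. For (i), make $O(\log(1/\delta))$ attempts, using Theorem~\ref{thm:pairs}(i) at accuracy $c\delta/\log(1/\delta)$ for a small constant $c$. For (ii), estimate $Z_u$ by Theorem~\ref{thm:pairs}(ii). Estimate $\alpha$ by the acceptance frequency among $O(\delta^{-2})$ draws of accuracy $c\delta$, and solve for $Z$.
\end{proof}

\begin{remark}\label{rem:sharp}
Proposition~\ref{prop:stable} fails for every $b>2$. Take $X=\{\pm1,\pm i\}$ and $k=2$, and give $\pm1$ the variable $x$ and $\pm i$ the variable $y$. The polynomial becomes $2^b(x^2+y^2)+4\cdot2^{b/2}xy$. For $b>2$ it vanishes at a non-real value of $x/y$, and every such value is a ratio of two points of $\HH$.
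\end{remark}

\section{The continuum gas and Laughlin states}\label{sec:continuum}

For $z\in\C^N$, write $\Delta(z):=\prod_{i<j}|z_i-z_j|$. The samplers below choose grid cells and then output a uniform point in each chosen cell.

\begin{theorem}[Continuum gas]\label{thm:continuum}
Let $0<\beta\le8$, $N\ge2$, and $L\ge1$. Let $V$ be an $L$-Lipschitz function on the unit square $K\subset\C$ that can be evaluated in polynomial time. The density proportional to $\Delta(z)^\beta\exp(-\sum_iV(z_i))$ on $K^N$ can be sampled to total variation error $\delta$ in time $\exp(O(\log^2(NL/\delta)))$.
\end{theorem}

\begin{corollary}[Laughlin states]\label{cor:laughlin}
Let $m\in\{3,4\}$ and $\Psi_m(z):=\prod_{i<j}(z_i-z_j)^m\exp(-\sum_i|z_i|^2/4)$. The density proportional to $|\Psi_m|^2$ on $\C^N$ can be sampled to total variation error $\delta$ in time $\exp(O(\log^2(N/\delta)))$.
\end{corollary}

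The proofs are in Appendix~\ref{app:continuum}.

\appendix

\section{Proofs from Section~\ref{sec:pairs}}\label{app:pairs}

\subsection{Proof of Lemma~\ref{lem:analytic}}

Fix $t\in\HH$, and let $x_l,y_l$ be the variables of pair $l$ in the generating polynomial of $f$. Extract the coefficient prescribed by $\sigma$. The result is non-zero because $\sigma$ is a prefix, so it is stable.

We now eliminate the pairs $l>j$ one at a time, by the operation
\[
 A_{00}+A_{10}x_l+A_{01}y_l+A_{11}x_ly_l\ \longmapsto\ (1+tu_l)(A_{00}+A_{11})+A_{10}+A_{01}\,.
\]
This operation preserves stability. Indeed, fix the other variables in $\HH$ and put $\varepsilon:=1/(1+tu_l)\in\HH$. Choose $\omega$ with $\omega+\omega^{-1}=2\varepsilon$. Since $\Re(\omega+\omega^{-1})=(1+|\omega|^{-2})\Re\omega$, both $\omega$ and $\omega^{-1}$ lie in $\HH$. The polynomial $A_{00}+(A_{10}+A_{01})x+A_{11}x^2$ has no zero in $\HH$. Lemma~\ref{lem:gws} at the point $(\omega,\omega^{-1})$ gives $A_{00}+A_{11}+\varepsilon(A_{10}+A_{01})\ne0$, as required.

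Multiply by the non-zero factors $1+tu_l$ of the intact pairs in $\sigma$. Since $u_j=0$, we obtain the stable polynomial
\[
 G(x,y)=\sum_{a\in\{0,1\}^2}Z_{tu,\sigma a}\,x^{a_1}y^{a_2}\,.
\]
In particular $Z_{tu,\sigma}=G(1,1)\ne0$, so $g_a$ is analytic.

If $c_0+c_1x$ is stable or zero, then $\Re(c_0\overline{c_1})\ge0$, and hence $|c_0|,|c_1|\le|c_0+c_1|$. Apply this first to the coefficient of $x^{a_1}$ in $G$, which is stable or zero as a polynomial in $y$. Then apply it to $G(x,1)$. We get
\[
 |Z_{tu,\sigma a}|\le|Z_{tu,\sigma(a_1,0)}+Z_{tu,\sigma(a_1,1)}|\le|G(1,1)|\,.\qquad\square
\]

\subsection{Proof of Proposition~\ref{prop:estimate}}

Let $\tau$ have length $j-1$, and let $u'$ be $u$ with its $j$-th coordinate set to zero. Define $g_a$ from $u'$ and $\tau$ as in Lemma~\ref{lem:analytic}. Put $c_a:=1+u_j$ for $a\in\{00,11\}$, and $c_a:=1$ otherwise. Then
\[
 p(a\mid\tau)=\frac{c_a\,g_a(1)}{\sum_{a'}c_{a'}\,g_{a'}(1)}\,,
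\]
and the denominator is at least $1$. Suppose that each $g_a(1)$ is replaced by a non-negative estimate with error at most $\eta_1:=\eta/(10U)$. The numerator changes by at most $(1+U)\eta_1$, and the denominator by at most $4(1+U)\eta_1$. So the ratio changes by at most $5(1+U)\eta_1\le\eta$. It therefore suffices to estimate $g_a(1)$ to within $\eta_1$. Negative estimates are raised to zero, and if all four estimates vanish we return any probability vector.

Let $d:=\lceil\log_3(2/\eta_1)\rceil$, and take the nodes
\[
 t_l:=1-\frac{1+l/d}{16}\in\Bigl[\frac78,\frac{15}{16}\Bigr]\,,\qquad l=0,\dots,d\,.
\]
Let $L_l$ be their Lagrange basis polynomials. Hermite's remainder formula and Lemma~\ref{lem:analytic} give
\[
 \Bigl|g_a(1)-\sum_lL_l(1)\,g_a(t_l)\Bigr|
 =\Bigl|\frac1{2\pi i}\oint_{|t-1|=1/2}\frac{g_a(t)}{t-1}\prod_l\frac{1-t_l}{t-t_l}\,dt\Bigr|
 \le3^{-d-1}\le\frac{\eta_1}2\,,
\]
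because $|1-t_l|\le1/8$ and $|t-t_l|\ge3/8$. Moreover,
\[
 \sum_l|L_l(1)|\le\sum_l\frac{(2d)^d}{l!\,(d-l)!}=\frac{(4d)^d}{d!}\le(4e)^d\le(6/\eta_1)^3\,.
\]
So it suffices to know each $g_a(t_l)$ to within $2\delta_0$, where $\delta_0:=(\eta_1/4)(\eta_1/6)^3$.

Finally, $g_a(t_l)$ is the probability that $s_j=a$ under $\pi_{t_lu',\tau}$, and $t_lu'\in[0,U_{i-1}]^n$. Independent calls to the level-$(i-1)$ sampler at accuracy $\delta_0$ give indicators with bias at most $\delta_0$. By Hoeffding's inequality, $O(\delta_0^{-2}\log(d/\zeta))$ calls per node make all the empirical frequencies accurate, with probability at least $1-\zeta$. \qed

\subsection{Proof of Theorem~\ref{thm:pairs}}

\paragraph{An idealized trial.}
Modify the level-$i$ sampler by replacing any estimate that is not $\eta$-accurate with the true vector $p(\cdot\mid\tau)$. For the analysis, imagine that each trial draws its estimates for all prefixes in advance, and condition on this table. Then $q$ is a probability distribution that charges every extension of $\sigma$. At each step, $\widehat p+\eta\ge p$, and the normalizing sum is at most $1+4\eta$. Hence
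\[
 \pi_{u,\sigma}(s)\le(1+4\eta)^n\,q(s)\le\tfrac98\,q(s)\,.
\]
The ratio $w_u(s)/(Z_{u,\sigma}\,q(s))$ thus lies in $(0,9/8]$ and has mean $1$ under $q$. By Markov's inequality applied to $9/8$ minus this ratio, it is below $1/2$ with probability at most $1/5$.

Trials are independent. So, with probability at least $1-\delta/3$, the median in Step 1 lies in $[\frac12Z_{u,\sigma},\frac98Z_{u,\sigma}]$, and then
\[
 \tfrac98\,Z_{u,\sigma}\le B\le3\,Z_{u,\sigma}\,.
\]
For such $B$, the minimum in Step 2 is attained by its second argument. A trial produces and accepts $s$ with probability
\[
 q(s)\cdot\frac{w_u(s)}{B\,q(s)}=\frac{w_u(s)}B\,,
\]
whatever its table of estimates. An accepted string therefore has law exactly $\pi_{u,\sigma}$. Each trial is accepted with probability $Z_{u,\sigma}/B\ge1/3$, so Step 2 fails with probability at most $\delta/3$.

\paragraph{The actual sampler.}
The actual and idealized samplers agree unless one of the $O(n\log(1/\delta))$ estimates that they consult is inaccurate. Each estimate uses fresh randomness. Taking $\zeta=c\delta/(n\log(1/\delta))$ in Proposition~\ref{prop:estimate}, for a small constant $c$, bounds the probability of disagreement by $\delta/3$. We have thus built a level-$i$ sampler from
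\[
 (nU)^{O(1)}\log^2(1/\delta)
\]
calls to the level-$(i-1)$ sampler at accuracy $\delta_0$, with polynomial work per call.

All levels below the top run at accuracy $\delta_0=(nU)^{-O(1)}$, so each multiplies the cost by $(nU)^{O(1)}$. Since $U_i=U$ for some $1\le i=O(\log(nU))$, this proves (i).

For (ii), work at the top level with $\sigma$ empty. Compute $B$ with failure probability at most $1/30$. Then run $O(\delta^{-2})$ trials and output $B$ times the fraction accepted. In the idealized process the acceptances are independent with probability $Z_u/B\ge1/3$. By Chebyshev's inequality, the output has relative error at most $\delta$ except with probability $1/30$. Taking $\zeta=c\delta^2/n$ makes the actual process agree with the idealized one except with probability $1/30$. \qed

\section{Proofs from Section~\ref{sec:lattice}}\label{app:lattice}

\subsection{Proof of Lemma~\ref{lem:rare}}

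The number of split pairs is even, since $|T|=2N$. Let $F_h$ be the total $f$-weight of the sets with exactly $2h$ split pairs.

Take $T$ with $2h+2$ split pairs. Let $p,q\in T$ be the occupied sites of its first two split pairs, let $p',q'\notin T$ be their partners, and put $T_0:=T\setminus\{p,q\}$. Define
\[
 \phi(t):=\sqrt{\lambda_t}\prod_{t_0\in T_0}|t-t_0|^b\,,
\]
and name the two sites so that $\phi(q)\le\phi(p)$. Every point of $T_0$ belongs to another pair, so it is at distance at least $1/2$ from $p'$. Hence
\[
 \phi(p)\le(1+2\theta)^{2nb}\,\phi(p')\le3\,\phi(p')\,.
\]
The set $T':=T_0\cup\{p,p'\}$ has $2h$ split pairs, and
\[
 \frac{f(T)}{f(T')}=\frac{\phi(q)\,|p-q|^b}{\phi(p')\,\theta^b}\le3\,(2D/\theta)^2=1200\,n^2D^2\,.
\]
The set $T$ can be recovered from $T'$, $p'$, and $q$, so the map $T\mapsto T'$ is at most $4n^2$-to-one. Thus $F_{h+1}\le4800\,n^4D^2F_h\le\frac12U^2F_h$, and
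\[
 Z_u=\sum_h(1+U)^{n-2h}F_h\le2\,(1+U)^nF_0\,.\qquad\square
\]

\subsection{Proof of Proposition~\ref{prop:stable}}

For $b=2$, this is~\eqref{eq:det}. Let $b=2/\kappa$ with $\kappa>1$, and assume $k\ge1$. We show that stability survives the insertion of conducting discs, and then arrange the discs to form a medium with dielectric constant $\kappa$.

Call two weights on the $k$-subsets of $X$ \emph{equivalent} if their ratio has the form $c\prod_{z\in S}a_z$ with $c,a_z>0$. Equivalent weights are stable together, by Lemma~\ref{lem:closure}.

\paragraph{Electrostatic notation.}
For compactly supported signed measures of total mass zero, put
\[
 \langle\mu,\nu\rangle:=-\iint\log|z-w|\,d\mu(z)\,d\nu(w)\,,\qquad V_\mu(z):=-\int\log|z-w|\,d\mu(w)\,.
\]
For measures with smooth densities on finitely many disjoint circles, $V_\mu$ is Lipschitz, and this is an inner product with $\langle\mu,\nu\rangle=\frac1{2\pi}\int\nabla V_\mu\cdot\nabla V_\nu$.

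Fix $z_0\notin X$ and a radius $r$ so small that the closed discs $\overline B(z,r)$, for $z\in X\cup\{z_0\}$, are disjoint. Let $O$ be the complement of their union. Let $\omega_z$ be the uniform probability measure on $\partial B(z,r)$, and set $\rho_S:=\sum_{z\in S}\omega_z-k\,\omega_{z_0}$. By the mean value property,
\begin{equation}\label{eq:energy}
 e^{-\|\rho_S\|^2}=r^{k+k^2}\,\Delta(S)^2\prod_{z\in S}|z-z_0|^{-2k}\,.
\end{equation}
Let $\cC$ be a finite family of disjoint closed discs in $O$. Define the screened energy
\[
 \mathcal E_{\cC}(\rho):=\inf_\nu\|\rho+\nu\|^2\,,
\]
where $\nu$ ranges over measures with a smooth density and total mass zero on each circle $\partial C$, $C\in\cC$.

\begin{lemma}[Conductors preserve stability]\label{lem:conductor}
The weight $S\mapsto\exp(-\mathcal E_{\cC}(\rho_S))$ is stable, and the infimum defining $\mathcal E_{\cC}(\rho_S)$ is attained.
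\end{lemma}

\begin{proof}
\emph{Step 1: put $M$ particles on each circle.}
Let $c_C$ be the center of $C$. For $w\in\partial C$, set
\[
 a(w):=|w-z_0|^{-2k}\prod_{C'\ne C}|w-c_{C'}|^{-2M}\,.
\]
Add many equally spaced sites on each circle to $X$, and take the polynomial~\eqref{eq:det} of degree $k+M|\cC|$. Substitute $a(w)\,t_C$ for the variable of each new site $w\in\partial C$, and extract the coefficient of $\prod_Ct_C^M$. Normalize and let the spacing tend to zero. By Lemma~\ref{lem:closure}, the resulting weight on $k$-subsets of $X$ is stable. It is proportional to
\[
 \Delta(S)^2\;\E\Bigl[\prod_{C,l}\Bigl(a(w_{C,l})\prod_{z\in S}|z-w_{C,l}|^2\Bigr)\prod_{\{C,C'\}}\prod_{l,l'}|w_{C,l}-w_{C',l'}|^2\Bigr]\,,
\]
where the $(w_{C,l})_{l\le M}$ are independent circular ensembles on the circles $\partial C$.

Let $\nu_C$ be $\sum_l\delta_{w_{C,l}}$ minus $M$ times the uniform probability measure on $\partial C$. By~\eqref{eq:energy}, the mean value property, and the choice of $a$, the weight above is equivalent to
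\[
 W_M(S):=e^{-\|\rho_S\|^2}\,\E e^{-Q}\,,\qquad
 Q:=2\sum_C\langle\rho_S,\nu_C\rangle+\sum_{C\ne C'}\langle\nu_C,\nu_{C'}\rangle\,.
\]
The last sum is over ordered pairs. Each term is finite because it pairs measures with disjoint supports.

\emph{Step 2: expand in Fourier modes.}
On each circle, consider the measures $2\sqrt m\cos(m\varphi)\,\frac{d\varphi}{2\pi}$ and $2\sqrt m\sin(m\varphi)\,\frac{d\varphi}{2\pi}$, for $m\ge1$. They are orthonormal, because $-\log|e^{i\varphi}-e^{i\varphi'}|=\sum_m\cos(m(\varphi-\varphi'))/m$. List these measures, over all circles, as $(e_\alpha)$, and let $m_\alpha$ be the frequency of $e_\alpha$. The coefficients of $\sum_C\nu_C$ in this system are independent copies, one per circle, of the sequence in Theorem~\ref{thm:cue}. Denote them together by $\xi$.

Let $v_\alpha:=\langle\rho_S,e_\alpha\rangle$, and let $I+A$ be the Gram matrix of $(e_\alpha)$. Then $A$ vanishes on indices from the same circle, and
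\[
 Q=2\,v\cdot\xi+\xi\cdot A\xi\,.
\]
The logarithmic kernel is real analytic between disjoint circles. Hence, for some $\gamma<1$,
\begin{equation}\label{eq:decay}
 |v_\alpha|=O(\gamma^{m_\alpha})\,,\qquad|A_{\alpha\alpha'}|=O(\gamma^{m_\alpha+m_{\alpha'}})\,.
\end{equation}
In particular, $A$ is trace class on $\ell^2$, and $I+A\succeq0$. If $(I+A)y=0$, then $y=-Ay$ decays geometrically. So $\sum_\alpha y_\alpha e_\alpha$ has a smooth density and zero energy, which forces $y=0$. By compactness of $A$, we conclude that $I+A\succeq cI$ for some $c\in(0,1)$.

Completing the square gives
\begin{equation}\label{eq:square}
 \mathcal E_{\cC}(\rho_S)=\|\rho_S\|^2-v\cdot(I+A)^{-1}v\,.
\end{equation}
The minimizing coefficients satisfy $y=-v-Ay$ and so decay geometrically. Thus the infimum is attained.

\emph{Step 3: let $M\to\infty$.}
Choose $p>1$ with $p(1-c)<1$. Truncate $v$, $A$, and $\xi$ to frequencies at most $R$, and denote the resulting $v$ and $Q$ by $v_R$ and $Q_R$. Let $A_-$ be the negative part of the truncated matrix. Then $\|A_-\|\le1-c$, and $\operatorname{tr}A_-\le\sum_{\alpha,\alpha'}|A_{\alpha\alpha'}|$. With $g$ an independent standard Gaussian vector, Theorem~\ref{thm:cue} gives
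\[
 \E e^{-pQ_R}\le\E\exp\bigl((-2p\,v_R+\sqrt{2pA_-}\,g)\cdot\xi\bigr)
 \le\E\exp\bigl(\tfrac14\,|{-2p\,v_R}+\sqrt{2pA_-}\,g|^2\bigr)\,.
\]
The right-hand side is bounded uniformly in $M$ and $R$, since $p\|A_-\|\le p(1-c)<1$ and the trace is bounded. By Fatou's lemma, $\sup_M\E e^{-pQ}<\infty$. The same bounds hold when $\xi$ has independent $\mathsf N(0,1/2)$ coordinates.

Theorem~\ref{thm:cue} also implies $\E\xi_\alpha^2\le1/2$. With~\eqref{eq:decay}, this shows that $Q_R\to Q$ in $L^1$, uniformly in $M$. Therefore $Q$ converges in law to its Gaussian counterpart. By uniform integrability,
\[
 \E e^{-Q}\longrightarrow\det(I+A)^{-1/2}\exp\bigl(v\cdot(I+A)^{-1}v\bigr)\,.
\]
By~\eqref{eq:square}, $W_M(S)$ converges to $\det(I+A)^{-1/2}\exp(-\mathcal E_{\cC}(\rho_S))$. The determinant does not depend on $S$, and a positive limit of stable weights is stable.
\end{proof}

\begin{lemma}[A dielectric made of discs]\label{lem:dielectric}
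For every small $r$, there is a family $\cC$ such that, for all $k$-subsets $S$ of $X$,
\[
 0\le\mathcal E_{\cC}(\rho_S)-\kappa^{-1}\|\rho_S\|^2\le O(r^2)\,.
\]
The implicit constant depends only on $X$, $z_0$, and $k$.
\end{lemma}

\begin{proof}
Put $\vartheta:=(\kappa-1)/(\kappa+1)$. Take finitely many disjoint closed discs $B\subset O$, to be chosen below. Let $\cC$ consist of the concentric discs with radii smaller by the factor $\sqrt\vartheta$. Abbreviate $\rho:=\rho_S$, $V:=V_\rho$, and $\mathcal E:=\mathcal E_{\cC}(\rho)$.

Let $\nu$ attain the infimum, and set $V^\star:=V_{\rho+\nu}$. Optimality makes $\rho+\nu$ orthogonal to every competitor. Hence $V^\star$ is constant on each circle $\partial C$, and so on each disc $C$. Also,
\[
 2\pi\mathcal E=\int|\nabla V^\star|^2=\int\nabla V\cdot\nabla V^\star\,.
\]
In each disc $B$ we use polar coordinates $(s,\varphi)$, scaled so that $\partial B=\{s=1\}$. The function $V$ is harmonic near $B$. It is therefore a constant plus a geometrically convergent sum of modes $\Re(a_me^{im\varphi})\,s^m$. Mode $m$ has Dirichlet energy $\pi m|a_m|^2$ on $B$, and distinct modes are orthogonal on every concentric annulus.

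\emph{Lower bound.}
In each $B$, replace the radial factor $s^m$ of every mode by
\[
 \frac{s^m-\vartheta^ms^{-m}}{1-\vartheta^m}\quad\text{for }s\ge\sqrt\vartheta\,,\qquad0\quad\text{for }s\le\sqrt\vartheta\,.
\]
This gives a Lipschitz function $\widetilde V$ that equals $V$ outside the discs $B$ and is constant on each $C$. The energy of mode $m$ is multiplied by $(1+\vartheta^m)/(1-\vartheta^m)\le\kappa$. Thus $\int|\nabla\widetilde V|^2\le2\pi\kappa\|\rho\|^2$. Since $\int\widetilde V\,d\nu=0$, Cauchy--Schwarz gives
\[
 \|\rho\|^2=\int\widetilde V\,d(\rho+\nu)=\frac1{2\pi}\int\nabla\widetilde V\cdot\nabla V^\star\le\sqrt{\kappa\|\rho\|^2\,\mathcal E}\,.
\]
So $\mathcal E\ge\kappa^{-1}\|\rho\|^2$.

\emph{Upper bound.}
In each $B$, let $H$ be a harmonic conjugate of $V$, so that $\nabla V=-\nabla^\perp H$, where $\nabla^\perp:=(-\partial_y,\partial_x)$. Form $\widetilde H$ by replacing the radial factor of the first mode of $H$ by
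\[
 \frac{s+\vartheta/s}{1+\vartheta}\quad\text{for }s\ge\sqrt\vartheta\,,\qquad\frac{2s}{1+\vartheta}\quad\text{for }s\le\sqrt\vartheta\,,
\]
and leaving the other modes unchanged. The energy of the new first mode on $B\setminus C$ is $(1-\vartheta)/(1+\vartheta)=\kappa^{-1}$ times that of the old one on $B$.

Let $\psi:=H-\widetilde H$ in the discs $B$, and $\psi:=0$ elsewhere. This function is Lipschitz with compact support. The field $J:=\nabla V+\nabla^\perp\psi$ has $|J|=|\nabla\widetilde H|$ in each $B$, so
\[
 \int_{B\setminus C}|J|^2\le\kappa^{-1}\int_B|\nabla V|^2+\int_B|\nabla V-\nabla V(c_B)|^2\,,
\]
where $c_B$ is the center of $B$. Since $\int\nabla^\perp\psi\cdot\nabla V^\star=0$, we have $2\pi\mathcal E=\int J\cdot\nabla V^\star$. Now $\nabla V^\star$ vanishes on every $C$, so Cauchy--Schwarz yields $2\pi\mathcal E\le\int_{\C\setminus\bigcup C}|J|^2$. Therefore
\begin{equation}\label{eq:upper}
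 2\pi\bigl(\mathcal E-\kappa^{-1}\|\rho\|^2\bigr)\le\int_{\C\setminus O}|\nabla V|^2+\int_{O\setminus\bigcup B}|\nabla V|^2+\sum_B\int_B|\nabla V-\nabla V(c_B)|^2\,.
\end{equation}

Inside $B(z,r)$, the measure $\omega_z$ creates no field, and the other charges create a field bounded independently of $r$. So the first term is $O(r^2)$.

For fixed $r$, the field $\nabla V$ is bounded, uniformly continuous, and square integrable on $O$. Choose a bounded open part of $O$ that carries all but $r^2$ of its energy. By Vitali's covering theorem, all but an arbitrarily small area of this part can be filled with finitely many disjoint closed discs $B$ of arbitrarily small radii. This makes the last two terms of~\eqref{eq:upper} at most $3r^2$ in total. There are finitely many sets $S$, so one choice of discs works for all of them.
\end{proof}

To conclude, combine Lemmas~\ref{lem:conductor} and~\ref{lem:dielectric} with~\eqref{eq:energy}. For every small $r$, they give a stable weight of the form $e^{O(r^2)}\,\Delta(S)^{2/\kappa}$. Letting $r\to0$ proves Proposition~\ref{prop:stable}. \qed

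\section{Proofs from Section~\ref{sec:continuum}}\label{app:continuum}

\subsection{Proof of Theorem~\ref{thm:continuum}}

Below, $c$ and $C$ denote positive universal constants. Let $W(z):=\Delta(z)^\beta e^{-\sum_iV(z_i)}$. Divide $K$ into square cells of side $h$, and let $[z]$ round each particle to the center of its cell. We compare the distributions $\mu\propto W(z)$ and $\widetilde\mu\propto W([z])$ on $K^N$.

\paragraph{One-particle bound.}
Let $P$ be a non-zero polynomial of degree less than $N$, and put $F:=|P|^\beta e^{-V}$. Choose a subsquare $K'\subset K$ of side $a:=1/\lceil L\rceil$ that contains a maximizer of $F$. On $K'$, the potential $V$ varies by at most $\sqrt2$. Markov's polynomial inequality on horizontal segments gives $|P'|\le2N^2a^{-1}\max_{K'}|P|$ on $K'$. Hence $|P|\ge\frac12\max_{K'}|P|$ on some subsquare of side $a/(6N^2)$, and $F\ge c\max_KF$ there.

If $h\le c/(N^2L)$, it follows that both $\int_KF(z)\,dz$ and $\int_KF([z])\,dz$ are at least $c\,(N^2L)^{-2}\max_KF$. So, under both $\mu$ and $\widetilde\mu$, the conditional density of one particle given the others is at most $CN^4L^2$.

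\paragraph{Comparison.}
By this bound, the event that two particles are within distance $r$ has probability at most $CN^6L^2r^2$ under both distributions. Off this event, and for $h\le r/4$,
\[
 \bigl|\log\bigl(W([z])/W(z)\bigr)\bigr|\le C\,(N^2h/r+NLh)\,.
\]
The total variation distance between $\mu$ and $\widetilde\mu$ is therefore at most
\[
 C\,(N^6L^2r^2+N^2h/r+NLh)\,.
\]
This is at most $\delta/3$ for suitable $r$ and $h$, both of the form $(\delta/(NL))^{O(1)}$.

\paragraph{Sampling.}
Under $\widetilde\mu$, the set of occupied cell centers has law~\eqref{eq:gas}, with $\lambda_z=e^{-V(z)}$. After rescaling by $1/h$, this instance has $n=h^{-2}$ and $D\le2/h$. Normalize $V(0)=0$, and round the weights to relative accuracy $c\delta/N$. The input length is then $\poly(NL/\delta)$, and the law changes by at most $\delta/3$. Apply Theorem~\ref{thm:main}(i) at accuracy $\delta/3$, order the chosen cells at random, and take a uniform point in each. \qed

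\subsection{Proof of Corollary~\ref{cor:laughlin}}

Here $\beta=2m\le8$ and $V(z)=|z|^2/2$. Condition on all particles but one. The modulus $s$ of the remaining particle has density proportional to $s\,\mathcal M(s)\,e^{-s^2/2}$. Here $\mathcal M(s)$ is the mean of $|P|^\beta$ on the circle of radius $s$, for a monic polynomial $P$ of degree $N-1$.

The ratio $\mathcal M(s)/s^{\beta(N-1)}$ is the mean of the subharmonic function $|z^{N-1}P(1/z)|^\beta$ on the circle of radius $1/s$. It is therefore non-increasing in $s$. So $s$ is stochastically dominated by a variable with density proportional to $s^{\beta(N-1)+1}e^{-s^2/2}$, which gives $\E s^2\le\beta(N-1)+2$.

By Markov's inequality and a union bound, all particles lie in the square $[-R,R]^2$ with probability at least $1-\delta/2$, for an integer $R=O(N/\sqrt\delta)$. Condition on this event and rescale to the unit square. The potential becomes $O(R^2)$-Lipschitz, and Theorem~\ref{thm:continuum} applies at accuracy $\delta/2$. \qed

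\end{document}
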